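\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\val}{\operatorname{val}}

\title{\bf Cyclic Roots Modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Enflo asked whether every circulant complex Hadamard matrix of
prime order $p$ is Gaussian, and Cohn asked whether Dirichlet characters
are determined by their autocorrelation. Both answers are negative, and
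the solutions to the underlying equations are unclassified. We determine
their reductions modulo $p$. At each prime above $p$, all cyclic $p$-roots
are congruent to the constant vector, and all solutions to Cohn's problem
are congruent to characters. No hypothesis on the entries is needed. Every
number field that contains a cyclic $p$-root has even ramification at all
primes above $p$. These results come from an exact $p$-adic uncertainty
principle for the discrete Fourier transform.
\end{abstract}

\section{Introduction} \label{sec1}

A {\em cyclic $n$-root} is a vector $x = (x_0,\ldots,x_{n-1})$ in
$(\CC^*)^n$, with $x_0 = 1$, that satisfies
\begin{equation} \label{eq:cyclic}
 \sum_{a=0}^{n-1} \frac{x_{a+h}}{x_a} \,=\, 0 \qquad
 \text{for } h = 1,\ldots,n-1 .
\end{equation}
Indices are read modulo $n$. Written in the ratios $x_{a+1}/x_a$, this is
a well-known benchmark in computer algebra \cite{BF}. Its solutions with
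$|x_a| = 1$ for all $a$ are the first rows of the circulant complex
Hadamard matrices, up to scaling. Engineers call them CAZAC sequences. In
quantum information they are the states that are unbiased to both the
standard basis and the Fourier basis. Throughout this article, the length
$n = p$ is an odd prime, and $\zeta = e^{2 \pi i/p}$.

The subject began with a question of Enflo. The {\em Gaussians}
$x_a = \zeta^{ra^2+sa}$, where $r \not\equiv 0$ modulo $p$, are cyclic
$p$-roots. Are they the only ones with entries of modulus one? Bj\"orck
\cite{Bjo} found others for $p \geq 7$. Haagerup \cite{Haa} proved that
(\ref{eq:cyclic}) has $\binom{2p-2}{p-1}$ solutions, counted with
multiplicity. Their coordinates are therefore algebraic numbers. Explicit
descriptions of these numbers are available for small $p$, and for roots
with much symmetry \cite{Bjo, BH}. They need not be algebraic integers.
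The further unimodular solutions found by Benoist \cite{Ben} come from
Floer homology, without formulas.

A question of Cohn has a parallel history. A {\em Cohn function} is a map
$f : \FF_p \to \CC$ with $f(0) = 0$, $f(1) = 1$ and $|f(a)| = 1$ for
$a \neq 0$, such that
\begin{equation} \label{eq:cohn}
 \sum_{a \in \FF_p} f(a+h) \overline{f(a)} \,=\, -1 \qquad
 \text{for all } h \neq 0 .
\end{equation}
Every nontrivial Dirichlet character is a Cohn function, and Cohn asked for
the converse. Bir\'o \cite{Bir} proved that there are finitely many Cohn
functions for each $p$, and he settled the analogous question for functions
with values in a field of characteristic $p$. Benoist \cite{Ben} showed
that the converse fails over $\CC$ for $p \geq 11$.

Positive answers are known when the entries are restricted. Enflo's
question has one for $p$-th roots of unity \cite{HS}, and Cohn's question
has one for arbitrary roots of unity \cite{Kur}. Such entries can be
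reduced modulo any prime. For a general solution it is not even clear that
a reduction modulo $p$ exists. We prove that it does, and we identify it.

\begin{theorem} \label{thm:main}
Let $K \subset \CC$ be a number field and $\mathfrak{p}$ any prime of $K$
above $p$.
\begin{enumerate}
\item[(a)] If $x \in K^p$ is a cyclic $p$-root then its coordinates are
$\mathfrak{p}$-adic units, and $x_a \equiv 1$ modulo $\mathfrak{p}$ for all
$a$. The number $(x_0 + \cdots + x_{p-1})^2/p$ is a $\mathfrak{p}$-adic
unit as well. In particular, the ramification index of $\mathfrak{p}$ is
even.
\item[(b)] If $f$ is a Cohn function with values in $K$ then these values
are $\mathfrak{p}$-integral, and there is an exponent
$k \in \{1,\ldots,p-2\}$ with $f(a) \equiv a^k$ modulo $\mathfrak{p}$ for
all $a$.
\end{enumerate}
\end{theorem}

The closest earlier arguments are the finiteness proofs in
\cite{Bir, Haa}. Haagerup observes that a solution which escapes to
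infinity yields two nonzero vectors with disjoint supports whose Fourier
transforms also have disjoint supports. This contradicts the uncertainty
principle for $\FF_p$, that is, Chebotar\"ev's theorem on the minors of the
Fourier matrix \cite{Fre, Tao}. We follow that outline. However, we replace
supports by Newton polygons of finite differences, so that a qualitative
statement turns into an exact formula for valuations. Reduction at $p$ also
appears in the recent classification of complete sets of mutually unbiased
bases for $p=7$ in \cite{Seven}.

The article is organized as follows. Section \ref{sec2} establishes the
$p$-adic uncertainty principle (Theorem \ref{thm:uncertainty}). In Section
\ref{sec3} we apply it to cyclic $p$-roots. Theorem \ref{thm:differences}
sharpens part (a) by bounding the valuations of all finite differences, and
we draw conclusions about fields of definition and alphabets. Section
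\ref{sec4} treats the recovery of a vector from its moduli and those of its
Fourier transform. For integral data, this problem degenerates to the
factorization of two univariate polynomials (Theorem \ref{thm:integral}).
Part (b) is a special case.

Our results have clear limits. They do not classify the cyclic $p$-roots,
and they do not count the unimodular ones. The method needs prime length,
so it does not decide the finiteness conjecture of Bj\"orck and Saffari
\cite{BS} for composite squarefree $n$.

\section{Finite differences and the Fourier transform} \label{sec2}

We fix a valuation $\val : \CC \to \RR \cup \{\infty\}$ that extends the
$p$-adic valuation of $\QQ$, scaled so that $\val(p) = p-1$. Every prime
above $p$ in a number field $K \subset \CC$ is induced by such a valuation.
We abbreviate $\varpi = \zeta - 1$, so $\val(\varpi) = 1$. Let $\cO$ be the
valuation ring, $\fm$ its maximal ideal, and $\kappa = \cO/\fm$. The field
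$\kappa$ is algebraically closed of characteristic $p$.

Vectors $x \in \CC^p$ are viewed as functions on $\{0,1,\ldots,p-1\}$, and
they are multiplied coordinatewise. The Fourier transform and its mirror
image are
$$ \hat x_b \,=\, \sum_{a=0}^{p-1} x_a \zeta^{ab}
\qquad \text{and} \qquad
\check x_b \,=\, \sum_{a=0}^{p-1} x_a \zeta^{-ab}. $$
As is customary in $p$-adic analysis \cite{Mah}, we expand $x$ in binomial
coefficients:
\begin{equation} \label{eq:mahler}
 x_a \,=\, \sum_{k=0}^{p-1} c_k(x) \binom{a}{k},
 \qquad \text{where} \quad
 c_k(x) \,=\, \sum_{a=0}^k (-1)^{k-a} \binom{k}{a} x_a .
\end{equation}
Both formulas have integer coefficients, so $x \in \cO^p$ if and only if
all $c_k(x)$ lie in $\cO$. The {\em profile} of $x$ is the tropical
polynomial
$$ N_x(\lambda) \,=\, \min_{0 \leq k \leq p-1}
\bigl( \val(c_k(x)) - k \lambda \bigr)
\qquad \text{for } 0 \leq \lambda \leq 1 . $$
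For $x \neq 0$ this is a concave piecewise linear function, and we write
$I_x(\lambda)$ for the set of indices $k$ that attain the minimum. The zero
vector has profile $\infty$. The goal of this section is to show that the
products $xy$ and $\hat x \check y$ determine the sum of the profiles of
$x$ and $y$.

\begin{theorem} \label{thm:uncertainty}
For all nonzero vectors $x,y \in \CC^p$ and all $0 < \lambda < 1$, we have
\begin{equation} \label{eq:uncertainty}
 N_x(\lambda) + N_y(\lambda) \,\,=\,\,
 \min \bigl\{\, N_{xy}(\lambda)\,,\,\,
 N_{\hat x \check y}(1-\lambda) - 2(p-1)\lambda \,\bigr\} .
\end{equation}
\end{theorem}

The left hand side is finite, so $xy$ and $\hat x \check y$ cannot both be
zero. This is the form of the uncertainty principle that is used in
\cite{Haa}. It fails for every composite length \cite{Zho}. The proof of
Theorem \ref{thm:uncertainty} needs one lemma for products and one for the
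Fourier transform.

\begin{lemma} \label{lem:product}
Let $x,y \neq 0$ and $0 < \lambda < 1$. Then
$N_{xy}(\lambda) \geq N_x(\lambda) + N_y(\lambda)$. Equality holds whenever
$\,\min I_x(\lambda) + \min I_y(\lambda) \leq p-1$.
\end{lemma}

\begin{proof}
We count pairs of subsets of an $a$-element set by the size $m$ of their
union:
$$ \binom{a}{i}\binom{a}{j} \,=\,
\sum_{m = \max(i,j)}^{i+j} n_{ij}^m \binom{a}{m},
\qquad \text{where} \quad
n_{ij}^m \,=\, \frac{m!}{(m-i)!\,(m-j)!\,(i+j-m)!} \,\in\, \ZZ . $$
The summands with $m \geq p$ vanish for $0 \leq a \leq p-1$. Hence
$c_m(xy)$ is the sum of the terms $n_{ij}^m \, c_i(x) c_j(y)$ with
$i,j \leq m \leq i+j$. Each such term satisfies
\begin{equation} \label{eq:term}
 \val\bigl( n_{ij}^m \, c_i(x) c_j(y) \bigr) - m\lambda \,\,\geq\,\,
 N_x(\lambda) + N_y(\lambda) + (i+j-m)\lambda .
\end{equation}
This gives the inequality. Now set $i_0 = \min I_x(\lambda)$ and
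$j_0 = \min I_y(\lambda)$, and suppose that $m = i_0 + j_0$ is at most
$p-1$. The left side of (\ref{eq:term}) can equal
$N_x(\lambda) + N_y(\lambda)$ only if $i+j = m$, $i \in I_x(\lambda)$ and
$j \in I_y(\lambda)$. This forces $(i,j) = (i_0,j_0)$. That term does attain
the bound, because $n_{i_0 j_0}^m = \binom{m}{i_0}$ is prime to $p$. So
there is no cancellation in $c_m(xy)$.
\end{proof}

The next lemma says that the Fourier transform reverses the order of the
finite differences, up to terms of higher valuation. It is a variant of
Stickelberger's congruence for Gauss sums.

\begin{lemma} \label{lem:fourier}
Let $x \neq 0$ and $0 < \lambda < 1$. Then
$$ N_{\hat x}(1-\lambda) \,=\, N_x(\lambda) + (p-1)\lambda
\qquad \text{and} \qquad
I_{\hat x}(1-\lambda) \,=\, \{\, p-1-k \,:\, k \in I_x(\lambda) \}. $$
The same identities hold for $\check x$ in place of $\hat x$.
\end{lemma}

\begin{proof}
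From (\ref{eq:mahler}) and the binomial theorem we obtain
$$ c_j(\hat x) \,=\, \sum_{a=0}^{p-1} x_a (\zeta^a - 1)^j
\,=\, \sum_{k=0}^{p-1} M_{jk} \, c_k(x),
\qquad \text{where} \quad
M_{jk} \,=\, \sum_{a=0}^{p-1} \binom{a}{k} (\zeta^a-1)^j . $$
Write $k^* = p-1-k$. We claim that
\begin{equation} \label{eq:M}
 \val(M_{jk}) \,\geq\, \max(j,k^*), \qquad
 \text{with equality when } j = k^* .
\end{equation}
To see this, expand
$(\zeta^a-1)^j = ((1+\varpi)^a - 1)^j = \sum_{l \geq j} q_l(a) \varpi^l$,
where the integer $q_l(a)$ is the coefficient of $t^l$ in
$((1+t)^a-1)^j$. This shows $\val(M_{jk}) \geq j$. For $l \leq p-1$, the
function $q_l$ is a polynomial in $a$ of degree at most $l$ with
$p$-integral coefficients, and $q_j(a) = a^j$. Recall that
$\sum_{a=0}^{p-1} a^d$ is $0$ modulo $p$ for $0 \leq d < p-1$, and it is
$-1$ for $d = p-1$. Hence the integer $\sum_a \binom{a}{k} q_l(a)$ is
divisible by $p$ when $l < k^*$. Since $\val(p) = p-1 \geq k^*$, this shows
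$\val(M_{jk}) \geq k^*$. If $j = k^*$ then
$\sum_a \binom{a}{k} a^j \equiv -1/k!$ modulo $p$, so $\val(M_{jk}) = j$.
This proves (\ref{eq:M}).

The contribution of $c_k(x)$ to $c_j(\hat x)$ can now be estimated. We have
\begin{align*}
 \val\bigl(M_{jk} \, c_k(x)\bigr) - j(1-\lambda)
 \,\,=\,\, & \bigl( \val(c_k(x)) - k\lambda \bigr) \,+\, (p-1)\lambda \\
 & +\, \bigl( \val(M_{jk}) - (1-\lambda) j - \lambda k^* \bigr).
\end{align*}
By (\ref{eq:M}), the last parenthesis is zero for $j = k^*$ and positive
otherwise. Therefore $\val(c_j(\hat x)) - j(1-\lambda)$ is at least
$N_x(\lambda) + (p-1)\lambda$, with equality precisely when
$p-1-j \in I_x(\lambda)$. This proves both identities. For $\check x$ we
repeat the argument with $\zeta^{-1}$ in place of $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncertainty}]
Let $\nu = N_x(\lambda) + N_y(\lambda)$. Lemmas \ref{lem:product} and
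\ref{lem:fourier} imply
\begin{equation} \label{eq:two}
 N_{xy}(\lambda) \,\geq\, \nu \qquad \text{and} \qquad
 N_{\hat x \check y}(1-\lambda) \,\geq\,
 N_{\hat x}(1-\lambda) + N_{\check y}(1-\lambda)
 \,=\, \nu + 2(p-1)\lambda .
\end{equation}
If $\min I_x(\lambda) + \min I_y(\lambda) \leq p-1$ then the first
inequality is an equality. Otherwise,
$$ \min I_{\hat x}(1-\lambda) + \min I_{\check y}(1-\lambda)
\,=\, 2(p-1) - \max I_x(\lambda) - \max I_y(\lambda) \,\leq\, p-2 . $$
In that case, Lemma \ref{lem:product} makes the second inequality in
(\ref{eq:two}) an equality.
\end{proof}

\section{Cyclic roots of prime length} \label{sec3}

Any two vectors $x,y \in \CC^p$ satisfy
\begin{equation} \label{eq:correlation}
 \hat x_b \, \check y_b \,=\,
 \sum_{h=0}^{p-1} \zeta^{hb} \sum_{a=0}^{p-1} x_{a+h} \, y_a .
\end{equation}
Taking $y = 1/x$, we can thus write the system (\ref{eq:cyclic}) as in
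\cite{Haa}:
\begin{equation} \label{eq:haagerup}
 x y \,=\, (1,\ldots,1) \qquad \text{and} \qquad
 \hat x \check y \,=\, (p,\ldots,p).
\end{equation}
Constant vectors have constant profiles. The two entries of the minimum in
(\ref{eq:uncertainty}) are therefore $0$ and $(p-1)(1-2\lambda)$. They
agree at $\lambda = 1/2$, and this value controls all solutions.

\begin{theorem} \label{thm:differences}
Every cyclic $p$-root $x$ satisfies
$$ \val(c_k(x)) \,\geq\, k/2 \qquad \text{for } k = 0,1,\ldots,p-1, $$
with equality for $k = 0$ and $k = p-1$. Moreover, $\val(x_a - 1) \geq 1/2$
and $\val(\hat x_b) = (p-1)/2$ for all indices $a$ and $b$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:uncertainty} and (\ref{eq:haagerup}) give
$N_x(1/2) + N_y(1/2) = 0$. Both summands are at most zero, since
$c_0(x) = c_0(y) = 1$. Hence both are zero. This is the asserted
inequality. It implies $\val(x_a - 1) \geq 1/2$, by (\ref{eq:mahler}).

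Lemma \ref{lem:fourier} now shows that
$N_{\hat x}(1/2) = N_{\check y}(1/2) = (p-1)/2$. Again by
(\ref{eq:mahler}), all coordinates of $\hat x$ and $\check y$ have
valuation at least $(p-1)/2$. Equality must hold, because
$\hat x_b \check y_b = p$. The case $b=0$ says that
$0 \in I_{\hat x}(1/2)$. By Lemma \ref{lem:fourier}, this means
$p-1 \in I_x(1/2)$, so $\val(c_{p-1}(x)) = (p-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
Choose $\val$ so that it induces $\mathfrak{p}$ on $K$. The congruence
$x_a \equiv 1$ follows from $\val(x_a-1) > 0$. The sum
$\hat x_0 = x_0 + \cdots + x_{p-1}$ lies in $K$, and its valuation is half
that of $p$. Hence the ramification index is even.
\end{proof}

\begin{example}[Gaussians]
Let $x_a = \zeta^{a^2} = \sum_l \binom{a^2}{l} \varpi^l$. The binomial
coefficient is a polynomial in $a$ of degree $2l$ with leading coefficient
$1/l!$. For $2l \leq p-1$, we conclude that $c_{2l}(x)$ equals
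$\varpi^l (2l)!/l!$ plus terms of higher valuation. So, the bound in
Theorem \ref{thm:differences} is attained for every even $k$.
\end{example}

\begin{example}[$p=7$]
Bj\"orck's root is $x = (1,1,1,u,1,u,u)$, where $2u^2 + 3u + 2 = 0$. This
quadric reduces to $2(u-1)^2$ modulo $7$, and $u$ generates the field
$\QQ(\sqrt{-7})$, in which $7$ ramifies. Note that $u$ is not an algebraic
integer, because of the prime $2$. Thus the integrality in Theorem
\ref{thm:main} is special to the primes above $p$.
\end{example}

\begin{remark}
Theorem \ref{thm:differences} was proved for all complex solutions, without
assuming that they are algebraic. It recovers the finiteness result in
\cite{Haa}. Indeed, on a curve of solutions some coordinate would take all
but finitely many values in $\CC$, so it would have nonzero valuation
somewhere.
\end{remark}

We record what Theorem \ref{thm:main} means for the output of any exact
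solver for (\ref{eq:cyclic}).

\begin{corollary} \label{cor:fields}
The monic minimal polynomial over $\QQ$ of any coordinate of a cyclic
$p$-root has $p$-integral coefficients, and it reduces to a power of $z-1$
modulo $p$. If a number field $K$ contains all coordinates of a cyclic
$p$-root then its degree $d$ is even, and $p^{d/2}$ divides its
discriminant.
\end{corollary}

\begin{proof}
The system (\ref{eq:cyclic}) is defined over $\QQ$, so all conjugates of
$x_a$ are coordinates of cyclic $p$-roots. They lie in $1 + \fm$. This
proves the first claim. For the second, let $e_i$ and $f_i$ be the
ramification indices and residue degrees of the primes of $K$ above $p$.
All $e_i$ are even, so $d = \sum e_i f_i$ is even. The exponent of $p$ in
the discriminant is at least $\sum (e_i-1) f_i \geq d/2$.
\end{proof}

For instance, there is no CAZAC sequence of odd prime length $p$ with
entries in $\QQ(i)$, or in any cyclotomic field of conductor prime to $p$.
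Here the entries may have arbitrary denominators. The higher differences in
Theorem \ref{thm:differences} give a positive answer to Enflo's question
for roots of unity of any order. The case of $p$-th roots of unity is in
\cite{HS}.

\begin{corollary} \label{cor:enflo}
A cyclic $p$-root whose coordinates are roots of unity is a Gaussian.
\end{corollary}

\begin{proof}
A root of unity $\eta \neq 1$ in $1 + \fm$ has order $p^j$ for some
$j \geq 1$, and then $\val(\eta - 1) = p^{1-j}$. Since
$\val(x_a - 1) \geq 1/2$ and $p \geq 3$, we can write $x_a = \zeta^{g_a}$
with nonnegative integers $g_a$ and $g_0 = 0$. Then
$x_a \equiv 1 + \varpi g_a$ modulo $\varpi^2$. Hence
$c_k(x) \equiv \varpi \, c_k(g)$ modulo $\varpi^2$ for $k \geq 1$. For
$k \geq 3$ we have $\val(c_k(x)) > 1$, so $p$ divides the integer $c_k(g)$.
Therefore $g_a \equiv ra^2 + sa$ modulo $p$. Finally, $r \not\equiv 0$
because $\hat x$ has no zero coordinate.
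\end{proof}

If $g : \FF_p \to \FF_p$ is a planar function then $\zeta^{g - g(0)}$ is a
cyclic $p$-root. Corollary \ref{cor:enflo} thus contains the theorem of
Gluck, Hiramine, and R\'onyai and Sz\H{o}nyi \cite{Glu, Hir, RS} that
planar functions on $\FF_p$ are quadratic.

\section{Integral data and Cohn's problem} \label{sec4}

We now replace the constant vectors in (\ref{eq:haagerup}) by data
$\alpha, \beta \in \CC^p$. The equations are
\begin{equation} \label{eq:pauli}
 x y \,=\, \alpha \qquad \text{and} \qquad \hat x \check y \,=\, p \beta .
\end{equation}
When $y$ is the complex conjugate of $x$, they prescribe the moduli of $x$
and of $\hat x$. By (\ref{eq:correlation}), a solution can exist only if
$\sum_a \alpha_a = \sum_b \beta_b$. We identify $(x,y)$ with $(tx,y/t)$ for
$t \in \CC^*$. The data are called {\em integral} if
$\alpha,\beta \in \cO^p$ and their coordinate sums are one and the same
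unit in $\cO$. Cyclic $p$-roots are not covered by this definition, since
the coordinate sum there is $p$.

For $x \in \cO^p$, let $[x] \in \kappa[z]$ be the polynomial of degree at
most $p-1$ whose value at each $a \in \FF_p$ is the residue of $x_a$. This
is the reduction of $\sum_k c_k(x) \binom{z}{k}$. Its coefficient of
$z^{p-1}$ is the residue of $-\sum_a x_a$. For integral data, $[\alpha]$
and $[\beta]$ hence have degree $p-1$, with equal leading coefficients. The
solutions to (\ref{eq:pauli}) are governed by the divisors of these two
polynomials.

\begin{theorem} \label{thm:integral}
Suppose that the data $\alpha,\beta$ are integral.
\begin{enumerate}
\item[(a)] For every solution of (\ref{eq:pauli}) there are integers
$k,l \geq 0$ with $k + l = p-1$ such that, after scaling, the vectors $x$,
$y$ and $\varpi^{-l} \hat x$ lie in $\cO^p$, the polynomial $[x]$ is a
divisor of $[\alpha]$ of degree $k$, and $[\varpi^{-l} \hat x]$ is a
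divisor of $[\beta]$ of degree $l$.
\item[(b)] If $[\alpha]$ and $[\beta]$ are squarefree then each such pair
of divisors, taken up to scalars, arises from exactly one solution. Hence
(\ref{eq:pauli}) has $\binom{2p-2}{p-1}$ distinct solutions.
\end{enumerate}
\end{theorem}

The number in (b) is the degree of the bilinear map in (\ref{eq:pauli}),
computed by Haagerup \cite{Haa}. Our theorem labels the solutions, and it
gives a criterion for all of them to be distinct. The proof takes place in
the following free $\cO$-modules of rank $p$:
\begin{align*}
 L_k \,&=\, \bigl\{\, x \in \CC^p \,:\, \val(c_j(x)) \geq \max(0,j-k)
 \text{ for all } j \,\bigr\} \\
 &=\, \bigl\{\, x \in \CC^p \,:\, N_x(\lambda) + k\lambda \geq 0
 \text{ for all } \lambda \in [0,1] \,\bigr\} .
\end{align*}
If $x \in L_k$ then $[x]$ has degree at most $k$. We write $A_j$ for the
coefficient of $z^j$ in a polynomial~$A$.

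\begin{lemma} \label{lem:lattice}
Let $k + l = p-1$. If $x \in L_k$ then $\varpi^{-l} \hat x \in L_l$. There
is a constant $\epsilon \in \kappa^*$ such that the map
$x \mapsto ([x], [\varpi^{-l} \hat x])$ induces an isomorphism
$$ L_k/\fm L_k \,\,\simeq\,\, \bigl\{\, (A,B) \in
\kappa[z]_{\leq k} \oplus \kappa[z]_{\leq l} \,:\,
B_l = \epsilon A_k \,\bigr\} . $$
The same holds for $\check x$ in place of $\hat x$, with another constant.
\end{lemma}

\begin{proof}
Set $w = \varpi^{-l} \hat x$. By Lemma \ref{lem:fourier} and continuity, we
have
\begin{equation} \label{eq:symmetric}
 N_x(\lambda) + k\lambda \,=\, N_w(1-\lambda) + l(1-\lambda)
 \qquad \text{for } 0 \leq \lambda \leq 1 .
\end{equation}
So $x \in L_k$ implies $w \in L_l$. Suppose that $[x] = [w] = 0$. Then
$N_x(0) > 0$ and $N_w(0) > 0$. By (\ref{eq:symmetric}), the latter says
$N_x(1) + k > 0$. Together these give $\val(c_j(x)) > \max(0,j-k)$ for all
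$j$, so $x \in \fm L_k$. Our map is therefore injective, and its image has
dimension $p$.

For $x \in L_k$ and $j \neq k$, we have $\val(c_j(x)) > (j-k)/2$. Hence
$c_k(x)$ is a unit if and only if the left side of (\ref{eq:symmetric})
vanishes at $\lambda = 1/2$. Likewise, $c_l(w)$ is a unit if and only if
the right side vanishes there. The nonzero linear forms $[x]_k$ and $[w]_l$
on $L_k/\fm L_k$ thus have the same kernel, so they are proportional. The
resulting hyperplane has dimension $p$, so it is the image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
The differences $c_{p-1}(\alpha)$ and $c_{p-1}(\beta)$ are units. Hence
$N_\alpha(\lambda) = -(p-1)\lambda$ and
$N_{p\beta}(1-\lambda) = (p-1)\lambda$. For any solution $(x,y)$, Theorem
\ref{thm:uncertainty} gives
$$ N_x(\lambda) + N_y(\lambda) \,=\, -(p-1)\lambda . $$
Two concave functions with linear sum are both affine. After scaling, we
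thus have $N_x(\lambda) = -k\lambda$ and $N_y(\lambda) = -l\lambda$, where
$k+l = p-1$. Then $x \in L_k$ and $y \in L_l$, and we can normalize
$c_k(x) = 1$. Consider the four polynomials
$$ A = [x], \quad B = [\varpi^{-l} \hat x], \quad
A' = [y], \quad B' = [\varpi^{-k} \check y] . $$
By Lemma \ref{lem:lattice}, their degrees are at most $k,l,l,k$. Let
$u \in \kappa^*$ be the residue of $\varpi^{p-1}/p$. A polynomial of degree
at most $p-1$ is determined by its values on $\FF_p$. Therefore
(\ref{eq:pauli}) reduces to two identities in the ring $\kappa[z]$:
\begin{equation} \label{eq:factor}
 A A' \,=\, [\alpha] \qquad \text{and} \qquad u B B' \,=\, [\beta] .
\end{equation}
All four degree bounds must be attained. This proves (a).

For (b), we fix $k$ and $l$. The map
$\Phi(x,y) = (xy, \hat x \check y/p)$ sends the affine space
$\{ (x,y) \in L_k \times L_l : c_k(x) = 1 \}$ to the module of pairs in
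$\cO^p \times \cO^p$ with equal coordinate sums. Source and target are both
isomorphic to $\cO^{2p-1}$, and $\Phi$ is given by polynomials over $\cO$.
By Lemma \ref{lem:lattice}, its reduction is the map
$(A,B,A',B') \mapsto (AA', uBB')$, defined on quadruples with
$$ A_k = 1/k!\,, \qquad B_l = \epsilon A_k\,, \qquad
B'_k = \epsilon' A'_l . $$
Choose a divisor of $[\alpha]$ of degree $k$ and a divisor of $[\beta]$ of
degree $l$. These have unique scalar multiples $A$ and $B$ that satisfy the
first two constraints. Set $A' = [\alpha]/A$, and let $B'$ be the scalar
multiple of $[\beta]/B$ that satisfies the third constraint. Then $uBB'$ is
proportional to $[\beta]$. Its leading coefficient is that of $AA'$,
because the two components of $\Phi$ have equal coordinate sums. Hence
$uBB' = [\beta]$. So, each pair of divisors gives exactly one solution of
(\ref{eq:factor}).

We claim that the Jacobian is invertible at that solution. A tangent vector
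in its kernel satisfies $\dot A A' + A \dot A' = 0$ and
$\dot B B' + B \dot B' = 0$, where $\deg \dot A < k$ and
$\deg \dot B < l$. The polynomials $A$ and $A'$ are coprime since
$[\alpha]$ is squarefree. So $A$ divides $\dot A$, and we get
$\dot A = \dot A' = 0$. In the same way, $\dot B = \dot B' = 0$. The ring
$\cO$ is henselian because $\CC$ is algebraically closed. By Hensel's
Lemma, each solution of (\ref{eq:factor}) lifts to a unique solution of
(\ref{eq:pauli}). By (a), there are no other solutions. Their number is
$\sum_{k+l=p-1} \binom{p-1}{k}\binom{p-1}{l} = \binom{2p-2}{p-1}$.
\end{proof}

\begin{example}
Let $\alpha = \beta = (1,0,\ldots,0)$. Then
$[\alpha] = [\beta] = 1 - z^{p-1}$ is squarefree, and its divisors
correspond to the subsets of $\FF_p^*$. The solutions are labeled by pairs
of such subsets whose sizes add up to $p-1$. Here the two subsets are
simply the zero sets of $x$ and $\hat x$.
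\end{example}

Cohn's problem lies at the opposite extreme, where all roots of $[\alpha]$
coincide.

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
Choose $\val$ so that it induces $\mathfrak{p}$. Let $x = f$, and let $y$
be its complex conjugate. By (\ref{eq:cohn}) and (\ref{eq:correlation}),
this pair solves (\ref{eq:pauli}) for $\alpha = \beta = (0,1,\ldots,1)$.
These data are integral, with $[\alpha] = z^{p-1}$. Theorem
\ref{thm:integral} (a) furnishes $t \in \CC^*$ such that $tx$ and $y/t$ lie
in $\cO^p$, and $[tx] = \gamma z^k$ for some $\gamma \in \kappa^*$. Since
$x_1 = 1$, the scalar $t$ is a unit with residue $\gamma$. Hence
$x \in \cO^p$ and $[x] = z^k$. From (\ref{eq:factor}) we get
$[y] = z^{p-1-k}$. Both exponents are positive because $x_0 = y_0 = 0$.
\end{proof}

Thus, at each prime above $p$, every Cohn function has the same reduction
as a unique nontrivial Dirichlet character. This applies in particular to
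the non-explicit counterexamples in \cite{Ben}.

\end{document}
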